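\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{Pigeonhole Proofs of the Bounds for\\ Universal One-Bit Support Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{one-bit compressive sensing}, a $k$-sparse vector in $\R^n$ is observed only through the signs of linear measurements. Acharya, Bhattacharyya and Kamath showed that $O(k^2\log n)$ fixed measurements determine the support of every such vector, and that $\Omega(k^2\log n/\log k)$ are needed when $k=O(\sqrt n)$. Their proofs import two theorems on Union Free Families. We give short proofs of both bounds from scratch, with explicit constants.

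The main simplification is in the lower bound. Earlier combinatorial arguments pass through the sets one after another, either deleting large sets or summing a chain of estimates. A single use of the pigeonhole principle replaces that process.
\end{abstract}

\section{Introduction}

Compressive sensing asks how much can be learned about a sparse signal from a few linear measurements. In the one-bit model of Boufounos and Baraniuk~\cite{BB08}, only the sign of each measurement is kept. A matrix $A\in\R^{m\times n}$ is fixed in advance, and a signal $\bx\in\R^n$ produces
\[
\by=\sign(A\bx)\in\{-1,0,1\}^m,
\]
where $\sign$ acts on each coordinate and $\sign(0)=0$. The signal is \emph{$k$-sparse}, meaning that its support $\supp(\bx)=\{j:x_j\ne0\}$ has at most $k$ elements. The goal is to find this support, using one \emph{universal} matrix for all signals.

\begin{defn}[Support Recovery]\label{def:recovery}
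A matrix $A\in\R^{m\times n}$ \emph{recovers $k$-sparse supports} if $\sign(A\bx)\ne\sign(A\bx')$ for all $k$-sparse $\bx,\bx'\in\R^n$ with $\supp(\bx)\ne\supp(\bx')$.
\end{defn}

Gopi et al.~\cite{GNJN13} achieved this with $O(k^3\log n)$ rows. The main result of Acharya, Bhattacharyya and Kamath~\cite[Theorems 3 and 4]{ABK17} determines the optimal number of rows up to a factor of $\log k$. Later work has treated approximate supports~\cite{FGM19,MMP22} and sublinear-time decoding~\cite{LM25}.

\subsection{Our Results}

We reprove both halves of the main result of~\cite{ABK17}, in the following form. Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.

\begin{restatable}[Upper bound]{theorem}{upperbound}\label{thm:upper}
Let $n\ge2$ and $1\le k\le n$. There is a matrix $A\in\{0,1\}^{m\times n}$ with $m=36k^2\lceil\log n\rceil$ such that, for every $k$-sparse $\bx\in\R^n$, the support of $\bx$ can be computed from $\sign(A\bx)$ in time $O(nk\log n)$.
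\end{restatable}

\begin{restatable}[Lower bound]{theorem}{lowerbound}\label{thm:lower}
Let $2\le k\le n$, and suppose that $A\in\R^{m\times n}$ recovers $k$-sparse supports. Then either
\[
m\ \ge\ \frac{k^2\log n}{36\log k},
\]
or else $k>\sqrt n$ and $m\ge n/2$.
\end{restatable}

In particular, $m=\Omega(k^2\log n/\log k)$ whenever $k=O(\sqrt n)$. This condition on $k$ is left implicit in~\cite{ABK17}. It cannot be dropped, because the identity matrix recovers all supports with $n$ rows. For larger $k$, Theorem~\ref{thm:lower} gives the correct order $\Omega(n)$.

\paragraph{Comparison to Earlier Proofs.}
The lower bound of~\cite{ABK17} is a reduction to a bound on Union Free Families, also called cover-free families, in which no set is covered by a given number of others. That bound is due to D'yachkov and Rykov~\cite{DR82}, and Ruszink\'o~\cite{Rus94} found a combinatorial proof. The simplest proofs we know of are F\"uredi's~\cite{Fur96}, which is the one quoted in~\cite{ABK17} and presented in~\cite{Juk11}, and that of Alon and Asodi~\cite[Lemma 2.8]{AA05}, which builds on Ruszink\'o's. Both count small \emph{own subsets}, following Erd\H{o}s, Frankl and F\"uredi~\cite{EFF85}. This count works directly for sets of size $O(m/k)$, and the difficulty is to handle larger sets.

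We keep the own subsets, and we keep the perturbation by which~\cite{ABK17} turns a covered set into two indistinguishable signals. Our contribution is the treatment of large sets, summarized in Table~\ref{tab:summary}. It needs no ordering, no iteration and no auxiliary family, and we have not found it in the literature. The price is a factor of about $2$ in the size of the own subsets, compared with F\"uredi's proof.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{0.72\textwidth}|}
\hline
Proof & How large sets are handled\\
\hline\hline
\cite{Rus94,AA05} & Repeatedly delete a large set together with its elements, and track the cover-free parameter of the family that remains.\\
\hline
\cite{Fur96} & For each $i$, bound from below the part of a set that lies outside $i$ others. Sum these bounds along a sequence of sets.\\
\hline
This work & Among any $r$ subsets of $[m]$, one has at most $m/r$ elements that the others miss.\\
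\hline
\end{tabular}
\caption{The main step of the lower bound}
\label{tab:summary}
\end{table}

The upper bound of~\cite{ABK17} quotes de Wolf's probabilistic construction of Robust Union Free Families~\cite{dW12}. We keep the majority decoder of~\cite{ABK17} and build the matrix greedily, so that no tail bound or union bound is needed. Here we only assemble known ideas. Passing to pairwise intersections goes back to Kautz and Singleton~\cite{KS64} and is also discussed in the appendix of~\cite{ABK17}. The greedy rule is the method of conditional expectations, with the weights used by Raz, Reingold and Vadhan~\cite{RRV02} to construct weak designs.

\paragraph{Notation.}
Throughout, $B_j=\{i\in[m]:A_{ij}\ne0\}$ is the set of rows in which column $j$ of $A$ is nonzero, and $\be_j$ is the $j$-th standard basis vector of $\R^n$.

\section{Upper Bound for Support Recovery}

A $0$-$1$ matrix is specified by its sets $B_1,\dots,B_n$. We choose them to overlap so little that most rows of $B_j$ measure $x_j$ alone.

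\upperbound*

\begin{proof}
Put $t=\lceil\log n\rceil$, $q=6k$ and $d=qt$. Divide the $m=qd$ rows into $d$ blocks of $q$ rows.

\medskip\noindent\textbf{Construction.}
We build $B_1,\dots,B_n$ in order. Each set starts empty and receives one row from each block in turn. While building $B_j$, give each earlier set $B_\ell$ the weight $2^{|B_\ell\cap B_j|}$, and let $W$ be the total weight. Initially $W=j-1<n$.

Each earlier set contains exactly one of the $q$ rows of the next block. Hence, for one of these rows, the earlier sets containing it have total weight at most $W/q$. Add that row to $B_j$. This doubles the weights of those sets and changes no others, so $W$ grows by a factor of at most $1+1/q$. After the last block, every $\ell<j$ satisfies
\[
2^{|B_\ell\cap B_j|}\ \le\ W\ <\ n\,(1+1/q)^{qt}\ \le\ (2e)^t\ <\ 2^{3t}.
\]
Thus any two of the sets share fewer than $3t$ rows.

\medskip\noindent\textbf{Recovery.}
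Let $\bx$ be $k$-sparse, let $\by=\sign(A\bx)$, and fix $j\in[n]$. The sets $B_\ell$ with $\ell\in\supp(\bx)\setminus\{j\}$ together contain fewer than $3tk=d/2$ of the $d$ rows of $B_j$. Every other row $i\in B_j$ has $(A\bx)_i=x_j$. Therefore
\[
j\in\supp(\bx)\quad\Longleftrightarrow\quad |B_j\cap\supp(\by)|>d/2.
\]
With the sets stored as lists, testing this for all $j$ takes time $O(nd)=O(nk\log n)$.
\end{proof}

\begin{remark}
The construction is deterministic and runs in polynomial time. For $0<\alpha\le1$, taking $q=\lceil3k/\alpha\rceil$ gives sets on $O(k^2\alpha^{-2}\log n)$ points, any $k$ of which cover less than an $\alpha$ fraction of any other. This is the construction requested in Open Problem~3 of~\cite{ABK17}. That problem was addressed earlier in~\cite{FGM19}, using the codes of Porat and Rothschild~\cite{PR11}.
\end{remark}

\section{Lower Bound for Support Recovery}

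The proof of Theorem~\ref{thm:lower} has two steps:
\begin{enumerate}
\item all but fewer than $k/2$ of the columns are singled out by a set of about $4m/k^2$ rows;
\item there are few sets of that size.
\end{enumerate}

\begin{defn}[Own Subset]
A set $T\subseteq B_j$ is an \emph{own subset} of $B_j$ if $T\not\subseteq B_\ell$ for all $\ell\ne j$.
\end{defn}

The first step rests on the following lemma, which holds for arbitrary sets.

\begin{lem}\label{lem:cover}
Let $B_1,\dots,B_n\subseteq[m]$, and let $r,t$ be positive integers with $m\le r^2t$. If $r$ of the sets have no own subset of size at most $t$, then some $B_j$ is covered by at most $2r-1$ sets $B_\ell$ with $\ell\ne j$.
\end{lem}

\begin{proof}
For each of these $r$ sets, take the part that the other $r-1$ do not cover. The $r$ parts are pairwise disjoint, so one of them, say the part of $B_j$, has at most $m/r\le rt$ elements. Cut it into at most $r$ pieces of size at most $t$. No piece is an own subset of $B_j$, so each lies in some $B_\ell$ with $\ell\ne j$. One such set for each piece, together with the other $r-1$ original sets, covers $B_j$.
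\end{proof}

\lowerbound*

\begin{proof}
Put $r=\lfloor k/2\rfloor\ge k/3$ and $t=\lceil m/r^2\rceil$. Since $A$ distinguishes $\be_1$ from $\mathbf 0$, we have $m\ge1$ and so $t\ge1$.

\medskip\noindent\textbf{Step 1: all but at most $r-1$ of the $B_j$ have an own subset of size at most $t$.}
Otherwise, Lemma~\ref{lem:cover} gives an index $j$ and a set $S\subseteq[n]\setminus\{j\}$ with $|S|\le k-1$ and $B_j\subseteq\bigcup_{\ell\in S}B_\ell$. Let $\bx=\sum_{\ell\in S}z^\ell\,\be_\ell$. For each $i\in B_j$, the coordinate $(A\bx)_i=\sum_{\ell\in S}A_{i\ell}z^\ell$ is a nonzero polynomial in $z$. Fix $z>0$ that is a root of none of these polynomials. Adding $\eps\be_j$ to $\bx$ changes $A\bx$ only on $B_j$, where all its coordinates are nonzero. So for small $\eps>0$,
\[
\sign(A(\bx+\eps\be_j))=\sign(A\bx).
\]
The two signals are $k$-sparse and have different supports, a contradiction.

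\medskip\noindent\textbf{Step 2: counting.}
Let $N$ be the number of subsets of $[m]$ of size at most $t$. Two columns cannot have the same own subset, so Step~1 gives
\begin{equation}\label{eq:count}
n\ \le\ r-1+N.
\end{equation}
If $m\le r^2$, then $t=1$ and $N=m+1$, so $n\le r+m$. This gives both $n\le r+r^2<k^2$ and $m\ge n-r\ge n/2$, which is the second alternative.

If $m>r^2$, then $t\le2m/r^2$. Each set counted by $N$ contributes at least $1$ to the sum below, so
\[
N\ \le\ \sum_{T\subseteq[m]}(r^2)^{t-|T|}\ =\ r^{2t}\,(1+1/r^2)^m\ \le\ (er^2)^t.
\]
Now~\eqref{eq:count} gives $n\le r+(er^2)^t\le(4r^2)^t\le k^{2t}$, and hence
\[
m\ \ge\ \frac{r^2}{2}\cdot t\ \ge\ \frac{k^2}{18}\cdot\frac{\log n}{2\log k}\ =\ \frac{k^2\log n}{36\log k}.\qedhere
\]
\end{proof}

Both signals in Step~1 are nonnegative. So, as in~\cite{ABK17}, the lower bound holds for arbitrary real matrices even if only nonnegative signals have to be handled.

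\section{Open Problems}

The two proofs display the remaining gap in the same terms: with $\Theta(k^2t)$ rows, one can handle $2^t$ columns, and one cannot handle more than $k^{O(t)}$. To our knowledge, this gap has not been closed.

\begin{open}
For $2\le k\le\sqrt n$, where between $k^2\log n/\log k$ and $k^2\log n$ does the optimal number of measurements lie?
\end{open}

Up to constants, this is the classical question about Union Free Families. Step~1 above shows that support recovery forbids any $B_j$ from being covered by $k-1$ others. Conversely, suppose that no $B_j$ is covered by $2k-1$ or fewer others, and that $j$ lies in the support of exactly one of two $k$-sparse signals. Then some row of $B_j$ meets no other column of either support, and that row tells the two signals apart.

\begin{thebibliography}{GNJN13}

\bibitem[AA05]{AA05}
N.~Alon and V.~Asodi.
\newblock Learning a hidden subgraph.
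\newblock {\em SIAM J. Discrete Math.}, 18:697--712, 2005.

\bibitem[ABK17]{ABK17}
J.~Acharya, A.~Bhattacharyya, and P.~Kamath.
\newblock Improved bounds for universal one-bit compressive sensing.
\newblock In {\em IEEE International Symposium on Information Theory}, pages 2353--2357, 2017. arXiv:1705.00763.

\bibitem[BB08]{BB08}
P.~T. Boufounos and R.~G. Baraniuk.
\newblock 1-bit compressive sensing.
\newblock In {\em 42nd Annual Conference on Information Sciences and Systems}, pages 16--21, 2008.

\bibitem[DR82]{DR82}
A.~G. D'yachkov and V.~V. Rykov.
\newblock Bounds on the length of disjunctive codes.
\newblock {\em Problemy Peredachi Informatsii}, 18(3):7--13, 1982.

\bibitem[dW12]{dW12}
R.~de~Wolf.
\newblock Efficient data structures from union-free families of sets.
\newblock Manuscript, 2012.

\bibitem[EFF85]{EFF85}
P.~Erd\H{o}s, P.~Frankl, and Z.~F\"uredi.
\newblock Families of finite sets in which no set is covered by the union of $r$ others.
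\newblock {\em Israel J. Math.}, 51:79--89, 1985.

\bibitem[FGM19]{FGM19}
L.~Flodin, V.~Gandikota, and A.~Mazumdar.
\newblock Superset technique for approximate recovery in one-bit compressed sensing.
\newblock arXiv:1910.13971, 2019.

\bibitem[F{\"u}r96]{Fur96}
Z.~F\"uredi.
\newblock On $r$-cover-free families.
\newblock {\em J. Combin. Theory Ser. A}, 73(1):172--173, 1996.

\bibitem[GNJN13]{GNJN13}
S.~Gopi, P.~Netrapalli, P.~Jain, and A.~Nori.
\newblock One-bit compressed sensing: Provable support and vector recovery.
\newblock In {\em 30th International Conference on Machine Learning}, pages 154--162, 2013.

\bibitem[Juk11]{Juk11}
S.~Jukna.
\newblock {\em Extremal Combinatorics}, second edition, Section 8.6.
\newblock Springer, 2011.

\bibitem[KS64]{KS64}
W.~H. Kautz and R.~C. Singleton.
\newblock Nonrandom binary superimposed codes.
\newblock {\em IEEE Trans. Inform. Theory}, 10(4):363--377, 1964.

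\bibitem[LM25]{LM25}
X.~Li and A.~Mazumdar.
\newblock Support recovery in one-bit compressed sensing with near-optimal measurements and sublinear time.
\newblock arXiv:2511.10777, 2025.

\bibitem[MMP22]{MMP22}
N.~Matsumoto, A.~Mazumdar, and S.~Pal.
\newblock Improved support recovery in universal one-bit compressed sensing.
\newblock arXiv:2210.16657, 2022.

\bibitem[PR11]{PR11}
E.~Porat and A.~Rothschild.
\newblock Explicit nonadaptive combinatorial group testing schemes.
\newblock {\em IEEE Trans. Inform. Theory}, 57(12):7982--7989, 2011.

\bibitem[RRV02]{RRV02}
R.~Raz, O.~Reingold, and S.~Vadhan.
\newblock Extracting all the randomness and reducing the error in Trevisan's extractors.
\newblock {\em J. Comput. System Sci.}, 65(1):97--128, 2002.

\bibitem[Rus94]{Rus94}
M.~Ruszink\'o.
\newblock On the upper bound of the size of the $r$-cover-free families.
\newblock {\em J. Combin. Theory Ser. A}, 66:302--310, 1994.

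\end{thebibliography}

\end{document}
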